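\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}

\DeclareMathOperator\GL{GL}
\DeclareMathOperator\Sp{Sp}
\DeclareMathOperator\Spec{Spec}
\DeclareMathOperator\Fil{Fil}
\DeclareMathOperator\gr{gr}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\val{val}
\DeclareMathOperator\pr{pr}
\renewcommand{\phi}{\varphi}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fbb}{\mathbb{F}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Rcal}{\mathcal{R}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\Wcal}{\mathcal{W}}
\newcommand{\Xfrak}{\mathfrak{X}}
\newcommand{\Drig}{\mathbf{D}^\dagger_{\rm rig}}
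\newcommand{\Treg}{\mathcal{T}_d^{\rm reg}}
\newcommand{\Sns}{\mathcal{S}^{\rm ns}}
\newcommand{\Fbar}{\overline{F}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}

\begin{document}

\title[Finite slope spaces and triangulations]{Finite slope spaces and an elementary approach to triangulations in families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Hellmann's theorem that eigenvarieties for definite unitary groups are closed subspaces of finite slope spaces, and that their Galois representations are trianguline at $p$. A contraction argument on Laurent series takes the place of the finiteness theorem for $(\phi,\Gamma)$-cohomology in families. The local theorem on which the original proof rests, that the space of non-split trianguline representations is finite and injective over the space of pseudo-characters and parameters, is false in every dimension $d\geq 2$. We give counterexamples and prove a corrected statement by the same method.
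\end{abstract}
\maketitle

\section{Introduction}

Kisin \cite{Kisin} proposed to recover the eigencurve from Galois representations having a crystalline period. Hellmann \cite{He} extended this idea to higher dimensions. His \emph{finite slope space} is built from the trianguline $(\phi,\Gamma)$-modules of Colmez \cite{Colmez} and from their moduli space, constructed by Chenevier \cite{Ch}.

Two theorems are announced in \cite{He}. The global one \cite[Theorem 1.4, Corollary 1.5]{He} embeds eigenvarieties into finite slope spaces and concludes that their Galois representations are trianguline. We prove it in full. The local one \cite[Theorem 1.1]{He} asserts that a certain morphism $\pi_{\bar\tau}$ is finite and injective. \emph{This assertion is false as stated}, so we can only prove a corrected form of it.

To state the results, let $p>d$, let $\Gcal_p$ be the absolute Galois group of $\Q_p$, and let $\bar\tau:\Gcal_p\to\Fbb$ be a continuous $d$-dimensional pseudo-character over a finite field. Let $\Xfrak_{\bar\tau}$ be its rigid analytic deformation space and $\Xfrak_{\bar\tau}^{\rm irr}$ the absolutely irreducible locus. Let $\Tcal$ be the character space of $\Q_p^\times$ and $\Treg\subset\Tcal^d$ the set of regular parameters. Hellmann's space $\Sns(\bar\tau)$ of non-split trianguline representations, whose definition is recalled in Section \ref{spaces}, has a morphism
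\[\pi_{\bar\tau}:\Sns(\bar\tau)\longrightarrow\Xfrak_{\bar\tau}\times\Treg\]
given by the trace and the parameter.

\begin{theo}\label{local}
{\rm (i)} Over $\Xfrak_{\bar\tau}^{\rm irr}\times\Treg$, the morphism $\pi_{\bar\tau}$ is a Zariski-open embedding followed by a closed embedding.\\
{\rm (ii)} For $d=2$ and suitable $\bar\tau$, the morphism $\pi_{\bar\tau}$ is not finite, even over $\Xfrak_{\bar\tau}^{\rm irr}\times\Tcal_2^{\rm reg}$.\\
{\rm (iii)} If $d\geq3$ and $\bar\tau$ is a sum of $d$ characters, then $\pi_{\bar\tau}$ is neither finite nor injective.
\end{theo}

\begin{rem}
The original assertion does become true, and one even gets a closed embedding, if the base carries a family of representations rather than of traces and the triangulations are allowed to split and to degenerate. This is Theorem \ref{main}(iii).
\end{rem}

The local finite slope space is the Zariski closure of the image of $\pi_{\bar\tau}$ in $\Xfrak_{\bar\tau}\times\Tcal^d$. Now let $\bar\tau$ be a pseudo-character of a global Galois group $\Gcal_{E,S}$, and let $X(\bar\tau)\subset\Xfrak_{\bar\tau}\times\Tcal^d$ be the preimage of the local finite slope space of $\bar\tau|_{\Gcal_p}$. Let $Y$ be one of the eigenvarieties considered in \cite{He} (see Section \ref{globalsection}), and $Y(\bar\tau)$ its open and closed part with residual pseudo-character $\bar\tau$.

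\begin{theo}\label{global}
The Galois pseudo-character and the parameter of $Y$ define a closed embedding $Y(\bar\tau)\to X(\bar\tau)$.
\end{theo}

The proof also gives the following. The hypothesis of local irreducibility made in \cite[Corollary 1.5(ii)]{He} is not needed.

\begin{cor}\label{triang}
Suppose that $\bar\tau$ is the trace of an absolutely irreducible representation of $\Gcal_{E,S}$, and let $V$ be the resulting family of representations on $Y(\bar\tau)$.\\
{\rm (i)} Every fiber of $V|_{\Gcal_p}$ is trianguline.\\
{\rm (ii)} The family $V|_{\Gcal_p}$ is trianguline over a Zariski-open subset which is dense in every irreducible component of $Y(\bar\tau)$.
\end{cor}

Proofs of Corollary \ref{triang} which are independent of \cite{He} are due to Liu \cite{Liu}, who interpolates crystalline periods, and to Kedlaya, Pottharst and Xiao \cite[\S6.3]{KPX}. The second proof is the one used in later work \cite{HS,BHS1,CMQ}. It rests on finiteness and base change for $(\phi,\Gamma)$-cohomology, followed by birational modifications of the base. Kedlaya and Liu \cite[\S3]{KL2} shortened the proof of finiteness by means of the Cartan--Serre method.

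Our proof of the corollary uses no higher cohomology, no interpolation of periods and no modification of the base. We show directly that a $\phi$-invariant vector is determined by finitely many of its Laurent coefficients (Proposition \ref{key}). Triangulations then become solutions of homogeneous equations in finitely many variables, and the rest is projective geometry. The results of \cite{Ch} and \cite{He2} which define $\Sns(\bar\tau)$ enter only in the statements that refer to this space. No result proved in \cite{He} is used.

Several ideas are borrowed. The estimate in Proposition \ref{key} is an explicit form of the compactness of restriction between annuli exploited in \cite{KL2}, and treating positive and negative powers separately by means of $\phi$ and $\psi$ is familiar from \cite{Colmez,Ch,KPX}. The representability statement in that proposition also follows from \cite{KPX}; see \cite[\S4]{Mikami} for a recent treatment through perfect complexes. Compactifying flags by the Pl\"ucker relations is Drinfeld's idea. It has been applied to triangulations by de Daruvar (see \cite{CMQ}) and in \cite[\S5]{EGH}. An infinitesimal analogue of Theorem \ref{main}(iii) is in \cite[\S3.4]{BHS2}. Lemma \ref{closed} is essentially Hellmann's argument, and Lemma \ref{dense} is the numerical criterion for non-criticality of \cite{BC}. Finally, it is well known that triangulations can degenerate \cite[\S6.4]{KPX}, and \cite{HS,BHS1} accordingly work with an open regular part of the finite slope space. Theorem \ref{local}(i) is in the spirit of those papers, and (ii) is an explicit instance of this degeneration.

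\section{Preliminaries}

All rigid spaces and affinoid algebras are over a finite extension $L$ of $\Q_p$ with residue field $\Fbb$. Points are rigid analytic points, and $\val(p)=1$.

\subsection{Families of $(\phi,\Gamma)$-modules and of Galois representations}

Let $A$ be an affinoid algebra and $I\subset(0,\infty)$ an interval with rational endpoints. Let $\Rcal_A^I$ be the ring of series $f=\sum_{i\in\Z}a_iT^i$ over $A$ which converge for $\val(T)\in I$. For $I=\{r\}$ this is a Banach algebra $\Rcal_A^r$ with norm $|f|_r=\max_i|a_i|p^{-ir}$. A series which converges for two values of $r$ converges for all values between them. The Robba ring is $\Rcal_A=\bigcup_r\Rcal_A^{(0,r]}$.

The group $\Gamma=\Z_p^\times$ acts on $\Rcal_A^I$ by $\gamma(T)=(1+T)^\gamma-1$. For $I\subset(0,\frac1{p-1})$, the substitution $\phi(T)=(1+T)^p-1$ makes the annulus of $I$ a finite \'etale cover of degree $p$ of the annulus of $pI$. Let $\psi$ be its trace divided by $p$. We obtain continuous $A$-linear maps
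\begin{equation}\label{phipsi}
\phi:\Rcal_A^{pI}\to\Rcal_A^I,\qquad\psi:\Rcal_A^I\to\Rcal_A^{pI},\qquad\psi\phi={\rm id},
\end{equation}
compatible with change of $I$ and of $A$. Put $t=\log(1+T)$.

A \emph{$(\phi,\Gamma)$-module} over $\Rcal_A$ is a finite projective module $D$ with commuting semilinear actions of $\phi$ and $\Gamma$, the latter continuous, such that $\phi^*D\to D$ is bijective. A family over a rigid space is given locally by such modules. We write $D_B$ for the base change to an affinoid $A$-algebra $B$, and $H^0(D)$ for the vectors fixed by $\phi$ and $\Gamma$. For a continuous character $\delta:\Q_p^\times\to A^\times$, the twist $D(\delta)$ is obtained by multiplying $\phi$ by $\delta(p)$ and $\gamma$ by $\delta(\gamma)$. Let $x$ be the identity character and $\chi=x|x|$. Thus $t\Rcal_A\cong\Rcal_A(x)$.

Let $k$ be a finite extension of $L$. By Lazard's theorem $\Rcal_k$ is a B\'ezout domain. We use the following facts \cite[Proposition 2.1, Lemme 3.2]{Colmez}.
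\begin{enumerate}
\item[(C1)] $H^0(\Rcal_k(\delta))=0$ unless $\delta=x^{-n}$ with $n\geq0$, in which case it is $kt^n$.
\item[(C2)] A non-zero finitely generated ideal $J\subset\Rcal_k$ which is stable under $\Gamma$ and generated by $\phi(J)$ is of the form $t^n\Rcal_k$.
\end{enumerate}
Applying continuous linear forms $A\to L$ to the coefficients, one deduces from (C1) that $H^0(\Rcal_A)=A$.

A family $V$ of $\Gcal_p$-representations gives a family of $(\phi,\Gamma)$-modules $\Drig(V)$, compatibly with base change \cite{BeC,KL1}. Over $k$ this is an exact equivalence onto the \'etale modules, and these are stable under extensions. By the slope filtration theorem \cite{Ked}, a module of rank two with \'etale determinant is \'etale if and only if it has no saturated submodule $\Rcal_k(\eta)$ with $\val\eta(p)<0$.

For a family $D$ over a reduced space $X$ there is an open subspace $X^{\rm adm}$ over which $D=\Drig(V)$ for a family $V$. Its formation commutes with base change, and it equals $X$ if $D$ comes from a family of representations (\cite[Theorem 1.2]{He2}, building on \cite{KL1}). In particular its points are those at which $D$ is \'etale. The reduction of $\tr V$ is locally constant, and the open and closed part of $X^{\rm adm}$ where it equals $\bar\tau$ maps to $\Xfrak_{\bar\tau}$ \cite[\S3]{Ch2}.

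\subsection{Spaces of trianguline $(\phi,\Gamma)$-modules}\label{spaces}

Let $D$ be a family of rank $d$ over $X$ and let $\delta:X\to\Tcal^d$. A \emph{triangulation with parameter $\delta$} is a complete flag $\Fil_\bullet$ of $D$, stable under $\phi$ and $\Gamma$, such that $\gr_i\cong\Rcal(\delta_i)$ locally on $X$. It is \emph{non-split} if, for $2\leq i\leq d$, the map $\Fil_i\to\gr_i$ has an equivariant section at no point of $X$. When we speak of triangulations of a single fiber, we allow a finite extension of the coefficient field.

A parameter is \emph{regular} if no $\delta_i/\delta_j$ with $i\neq j$ is of the form $x^{-n}$ or $\chi x^n$ with $n\geq0$. This defines the Zariski-open subspace $\Treg\subset\Tcal^d$. The condition is symmetric in $i$ and $j$, so it implies
\begin{equation}\label{regular}
\delta_i/\delta_j\notin x^{\Z}\qquad\text{for }i\neq j.
\end{equation}

By \cite[Th\'eor\`eme 3.3]{Ch}, triangulated modules with regular parameter, together with isomorphisms $\gr_i\cong\Rcal(\delta_i)$, are classified by a space $\Scal_d^\square$. It is a tower of vector bundles over $\Treg$, whose $i$-th step has rank $i-1$ and parametrizes the extensions of $\Rcal(\delta_i)$ by $\Fil_{i-1}$.

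The space $\Sns_d$ is defined by taking the projective bundle at each step $i\geq2$ (\cite[\S2.2]{He}, \cite[\S2.2]{HS}). It is smooth and proper over $\Treg$ of relative dimension $(d-1)(d-2)/2$, and $\Sns_2=\Tcal_2^{\rm reg}$. Its $\bar\Q_p$-points are the isomorphism classes of non-split triangulated modules with regular parameter. A family of such objects defines a morphism to $\Sns_d$, and is locally isomorphic to the pullback of the universal family.

\begin{defn}
The space $\Sns(\bar\tau)$ is the part of $(\Sns_d)^{\rm adm}$ with residual trace $\bar\tau$. The \emph{local finite slope space} $X(\bar\tau)$ is the reduced Zariski closure in $\Xfrak_{\bar\tau}\times\Tcal^d$ of the image of $\pi_{\bar\tau}=(\tr,\delta)$.
\end{defn}

This construction is the content of \cite[Theorem 1.1(i)]{He}.

\section{The local construction}

The positive results of the introduction will be derived with the help of the following theorem.

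\begin{theo}\label{main}
Let $D$ be a family of $(\phi,\Gamma)$-modules of rank $d$ over a rigid space $X$, and let $\delta:X\to\Tcal^d$. There are a morphism $q:\Fbar\to X$, projective locally on $X$, and a Zariski-open subspace $F\subset\Fbar$, both compatible with base change, with the following properties.\\
{\rm (i)} The space $F$ represents the functor of triangulations of $D$ with parameter $\delta$.\\
{\rm (ii)} If $y\in q(\Fbar)$, then $D_y$ has a triangulation with parameter $(\delta_{i,y}\,x^{n_{i-1}-n_i})_i$, where $n_0=0$ and $n_1,\dots,n_d\geq0$ are integers.\\
{\rm (iii)} Over $X^{\rm reg}=\delta^{-1}(\Treg)$ the morphism $q$ is a closed embedding.
\end{theo}

\subsection{Invariant vectors and a contraction argument}

Let $D$ be a $(\phi,\Gamma)$-module over $\Rcal_A$, realized as a direct summand of $\Rcal_A^{\oplus n}$. Then $\phi^*D$ is a direct summand of $\Rcal_A^{\oplus n}$ as well. Extend the isomorphism $\phi^*D\to D$ and its inverse by zero to matrices $P$ and $P'$. In the same way, each member $\gamma$ of a finite set of topological generators of $\Gamma$ gives a matrix $G_\gamma$. Let $\phi$, $\psi$ and $\gamma$ act on column vectors entry by entry. For every affinoid $A$-algebra $B$, the module $H^0(D_B)$ is the set of $v\in\Rcal_B^{\oplus n}$ with
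\begin{equation}\label{inv}
v=P\phi(v),\qquad v=G_\gamma\,\gamma(v)\quad\text{for all the chosen }\gamma.
\end{equation}
Such a vector also satisfies
\begin{equation}\label{back}
\phi(v)=P'v,\qquad\text{and hence}\qquad v=\psi(P'v).
\end{equation}
Let $r<\frac1{p-1}$ be any positive rational number so small that all these matrices have entries in $\Rcal_A^{(0,r]}$.

\begin{prop}\label{key}
There are vectors $u_1,\dots,u_m\in(\Rcal_A^r)^{\oplus n}$ and a quotient $Q$ of $A^m$ such that, for every affinoid $A$-algebra $B$, the elements of $H^0(D_B)$ converge on $(0,r]$, and $(b_j)\mapsto\sum_jb_ju_j$ is a bijection
\[B^m\supset\Hom_A(Q,B)\longrightarrow H^0(D_B).\]
\end{prop}

\begin{proof}
If $v\in H^0(D_B)$ converges on $(0,s]$ with $s\leq r$, then $v=\psi(P'v)$ converges on $(0,ps]$. Repeating this, we see that $v$ converges on $(0,r]$.

For a series $f$, write $f_{>N}$, $f_{<-N}$ and $f_{[-N,N]}$ for the sums of its terms with exponents in the indicated ranges. The definition of the norms gives
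\begin{equation}\label{estimate}
|f_{>N}|_r\leq p^{-N(r-r/p)}|f|_{r/p},\qquad|f_{<-N}|_r\leq p^{-N(pr-r)}|f|_{pr}.
\end{equation}
By \eqref{phipsi}, the maps $v\mapsto P\phi(v)$ and $v\mapsto\psi(P'v)$ are bounded from $(\Rcal_A^r)^{\oplus n}$ to $(\Rcal_A^{r/p})^{\oplus n}$ and to $(\Rcal_A^{pr})^{\oplus n}$ respectively. Hence, for $N$ large, the $A$-linear operator
\[K(v)=\big(P\phi(v)\big)_{>N}+\big(\psi(P'v)\big)_{<-N}\]
on $(\Rcal_A^r)^{\oplus n}$ has norm less than $1$. So $1-K$ is invertible, and it remains invertible after completed base change to $B$. Let $u_1,\dots,u_m$ be the images under $(1-K)^{-1}$ of the vectors $T^ie$, where $|i|\leq N$ and $e$ runs through the standard basis. If $v\in H^0(D_B)$, then \eqref{inv} and \eqref{back} give
\[(1-K)v=v_{[-N,N]}.\]
Therefore $v=\sum b_ju_j$ for a unique $b\in B^m$.

Conversely, take $b\in B^m$ and put $v=\sum b_ju_j\in(\Rcal_B^r)^{\oplus n}$. Impose that $v$, $P\phi(v)$ and the $G_\gamma\gamma(v)$ have the same Laurent coefficients. This is a set of linear equations in $b$, with coefficients in $A$ which do not depend on $B$. Let $Q$ be the quotient of $A^m$ by the span of their coefficient vectors, so that the set of solutions is $\Hom_A(Q,B)$. The equations hold if $v\in H^0(D_B)$. If they hold, then $v$ converges at $r$ and at $r/p$, hence on $[r/p,r]$. If $v$ converges on $[r/p^j,r]$, then $v=P\phi(v)$ also converges on $[r/p^{j+1},r/p]$. So $v$ converges on $(0,r]$ and satisfies \eqref{inv}.
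\end{proof}

Call a vector \emph{unimodular} if its coordinates generate the unit ideal. From now on take $r=\val(\zeta-1)$, where $\zeta$ is a root of unity of large $p$-power order. Then elements of $\Rcal_B^r$ can be evaluated at $T=\zeta-1$, with values in $B\otimes_{\Q_p}\Q_p(\zeta)$.

\begin{lem}\label{unimod}
Let $v\in H^0(D_B)$.\\
{\rm (i)} If $B$ is a field and $v\neq0$, then $v$ is a power of $t$ times a unimodular vector.\\
{\rm (ii)} The vector $v$ is unimodular if and only if $v(\zeta-1)$ is non-zero at every point of $\Sp B$.
\end{lem}

\begin{proof}
(i) By \eqref{inv} and \eqref{back}, we can apply (C2) to the ideal generated by the coordinates of $v$.

(ii) The identities $v=P\phi(v)$ and $\phi(v)=P'v$ hold on $(0,r/p]$. So if $0<\val(z)\leq r/p$, a fiber $v_y$ vanishes at $z$ if and only if it vanishes at $(1+z)^p-1$.

Thus one zero of $v_y$ in the annulus of $(0,r]$ produces zeros arbitrarily near the boundary, and $v_y$ is then not unimodular. Conversely, if $v_y$ is not unimodular, it is divisible by $t$ by (i). It then vanishes at $\zeta'-1$ for all $\zeta'$ of sufficiently large $p$-power order, and hence at all conjugates of $\zeta-1$. So three conditions are equivalent: $v_y$ is unimodular; $v_y$ has no zero on $(0,r]$; $v_y(\zeta-1)\neq0$.

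If they hold for all $y$, the coordinates of $v$ have no common zero on the quasi-Stein space $\Sp B\times\{0<\val(T)\leq r\}$. They then generate the unit ideal, by Kiehl's Theorem B.
\end{proof}

\subsection{Properness of the space of Pl\"ucker systems}

Let $M$ be a projective module of rank $d$ over a commutative ring. The Pl\"ucker relations for vectors $v_i\in\bigwedge^iM$, $1\leq i\leq d$, are
\begin{equation}\label{plucker}
\iota_\xi(v_i)\wedge v_j=0\qquad\text{for }i\leq j\text{ and }\xi\in\textstyle\bigwedge^{i-1}M^\vee,
\end{equation}
where $\iota_\xi$ is contraction. By the classical description of the flag scheme, solutions with all $v_i$ unimodular correspond to complete flags of direct summands $\Fil_i$ together with generators $v_i$ of $\bigwedge^i\Fil_i$. The flag is given by $\Fil_i=\{w\in M\mid w\wedge v_i=0\}$.

\begin{defn}
In the situation of Theorem \ref{main}, put $D_i=(\bigwedge^iD)(\delta_1^{-1}\cdots\delta_i^{-1})$. A \emph{Pl\"ucker system} over $\Sp B\to X$ is a tuple of vectors $v_i\in H^0(D_{i,B})$ which satisfy \eqref{plucker} and are non-zero at every point of $\Sp B$. Let $\Fbar$ be the sheaf associated with
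\[B\longmapsto\{\text{Pl\"ucker systems over }B\}/(B^\times)^d,\]
and let $F$ be the subsheaf where all $v_i$ are unimodular.
\end{defn}

\begin{proof}[Proof of Theorem \ref{main}]
The definition is compatible with base change and all assertions are local on $X$, so let $X=\Sp A$. Realize each $D_i$ as a direct summand of a free module. Then \eqref{plucker} amounts to finitely many equations $\beta(v_i,v_j)=0$, where the $\beta$ are bilinear forms over $\Rcal_A$. Apply Proposition \ref{key} to all the $D_i$, with one $r=\val(\zeta-1)$ so small that the coefficients of the $\beta$ converge on $(0,r]$. We obtain finite $A$-modules $Q_i$ and expressions $v_i=\sum_lb_{il}u_{il}$.

The vector $v_i$ is non-zero at every point if and only if the corresponding map $Q_i\otimes_AB\to B$ is surjective. Each Laurent coefficient of $\beta(v_i,v_j)$ is a bilinear form over $A$ in $(b_{il})_l$ and $(b_{jl})_l$. So $\Fbar$ is the analytification of a closed subscheme of
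\[\mathbb{P}(Q_1)\times_A\dots\times_A\mathbb{P}(Q_d).\]
The condition $v_i(\zeta-1)=0$ is given by linear forms over $A$ in $(b_{il})_l$. By Lemma \ref{unimod}(ii), $F$ is the complement of the $d$ closed subspaces so defined.

(i) A unimodular Pl\"ucker system defines a stable flag with $\bigwedge^i\Fil_i\cong\Rcal_B(\delta_1\cdots\delta_i)$, that is, with $\gr_i\cong\Rcal_B(\delta_i)$. Conversely, a triangulation with parameter $\delta$ comes locally from such a system, and each $v_i$ is unique up to $H^0(\Rcal_B)^\times=B^\times$.

(ii) Let $(v_i)$ be a Pl\"ucker system over a finite extension of $k(y)$. By Lemma \ref{unimod}(i), $t^{-n_i}v_i$ is unimodular for some $n_i\geq0$. These vectors still satisfy \eqref{plucker}. They define a stable flag with $\bigwedge^i\Fil_i\cong\Rcal(\delta_{1,y}\cdots\delta_{i,y}\,x^{-n_i})$, as required.

(iii) We may assume that $X=X^{\rm reg}$. Let $y\in X$ and let $B$ be a finite local $k(y)$-algebra. Since $\Rcal_B=\Rcal_{k(y)}\otimes_{k(y)}B$, it follows from (C1) and \eqref{regular} that
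\begin{equation}\label{homs}
\Hom_{\phi,\Gamma}\big(\Rcal_B(\delta_i)[1/t],\Rcal_B(\delta_j)[1/t]\big)=\begin{cases}B&\text{if }i=j,\\0&\text{if }i\neq j.\end{cases}
\end{equation}
A Pl\"ucker system over $B$ becomes unimodular over $\Rcal_B[1/t]$, by Lemma \ref{unimod}(i) and because the maximal ideal of $B$ is nilpotent. It therefore defines a stable flag of $D_B[1/t]$ with graded pieces $\Rcal_B(\delta_i)[1/t]$.

Let $\Fil_\bullet$ and $\Fil'_\bullet$ be the flags of two systems. If $\Fil_{i-1}=\Fil'_{i-1}$, the map $\gr'_i\to D_B[1/t]/\Fil_i$ vanishes by \eqref{homs}. So $\Fil'_i\subset\Fil_i$, with equality by symmetry. Thus the flags agree, and by \eqref{homs} the systems differ by an element of $(B^\times)^d$.

The fiber $\Fbar_y$ therefore has at most one point with values in any such $B$. Hence it is empty or equal to $\Spec k(y)$. Being projective with finite fibers, $q$ is finite, and by Nakayama's lemma it is a closed embedding.
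\end{proof}

\begin{cor}\label{interpolation}
Suppose that $X$ is reduced and has a Zariski-dense set $Z\subset X^{\rm reg}$ of points $z$ at which $D_z$ has a triangulation with parameter $\delta_z$. Then every fiber of $D$ is trianguline, and $D$ has a triangulation with parameter $\delta$ over a Zariski-open subset containing $Z$.
\end{cor}

\begin{proof}
The image of $q$ is Zariski-closed and contains $Z$, so $q$ is surjective. The first claim now follows from Theorem \ref{main}(ii). By (iii), $q$ is an isomorphism over the reduced space $X^{\rm reg}$. It identifies the part of $F$ over $X^{\rm reg}$ with $X^{\rm reg}\setminus q(\Fbar\setminus F)$, which is Zariski-open in $X$. The second claim follows from (i).
\end{proof}

\subsection{Comparison with the space of non-split triangulations}

\begin{proof}[Proof of Theorem \ref{local}{\rm (i)}]
Put $X=\Xfrak_{\bar\tau}^{\rm irr}\times\Treg$. Over $X$ the universal pseudo-character is the reduced trace of a continuous representation into the units of an Azumaya algebra (\cite[Th\'eor\`eme 5.1]{Rouquier}, \cite{Ch2}). Such an algebra is split, Zariski-locally on an affinoid, by a finite \'etale cover. So $X$ is admissibly covered by affinoids, each of which has a finite \'etale cover $X'$ carrying a family $V$ with the universal trace. Theorem \ref{main}, applied to $D=\Drig(V)$, gives $F\subset\Fbar\subset X'$ with $\Fbar$ closed.

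Let $y\in F$ and $i\geq2$. By (C1) and \eqref{regular}, a non-zero morphism $\Rcal(\delta_{i,y})\to D_y$ lands in $\Fil_i$ and maps isomorphically onto $\gr_i$. So $\Fil_i\to\gr_i$ splits at $y$ if and only if $H^0(D_y(\delta_{i,y}^{-1}))\neq0$. By Proposition \ref{key}, the latter condition defines the support of a coherent sheaf on $X'$. Hence the set $M'$ of points of $F$ where the triangulation is non-split is Zariski-open in $\Fbar$.

An irreducible representation is determined by its trace, so membership in $\Fbar$ or in $M'$ depends only on the image of a point in $X$. These sets are therefore the preimages of subsets $\overline M\supset M$ of $X$ which do not depend on the choices. Finite maps are closed, so $\overline M$ and $\overline M\setminus M$ are Zariski-closed. Give $\overline M$, $M$ and $M'$ their reduced structures; then $M'=M\times_XX'$. Over $X$, the morphism $\pi_{\bar\tau}$ factors through $M$, because its source is reduced. It is injective on $\bar\Q_p$-points by Theorem \ref{main}(i) and (iii).

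We claim that it is an isomorphism onto $M$. It suffices to show this for its base change $\pi':\Scal'\to M'$, whose source is again reduced. The non-split triangulation of $\Drig(V)$ over $M'\subset F$ defines a morphism $M'\to\Sns_d$. This morphism factors through $\Sns(\bar\tau)$, since admissible loci commute with base change, and it gives a section of $\pi'$, as one checks on points. A section of a separated morphism is a closed embedding. This one is surjective, since $\pi'$ is injective on $\bar\Q_p$-points. As $\Scal'$ is reduced, it is an isomorphism.
\end{proof}

The triangulations that occur on an eigenvariety may be split. The next lemma shows that this does no harm.

\begin{lem}\label{split}
Let $V$ be a representation of $\Gcal_p$ over a finite extension of $L$, with residual trace $\bar\tau$. If $\Drig(V)$ has a triangulation with regular parameter $\delta$, then $(\tr V,\delta)\in X(\bar\tau)$.
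\end{lem}

\begin{proof}
Choosing bases of the graded pieces gives a point of $(\Scal_d^\square)^{\rm adm}$. Let $\Omega$ be an affinoid neighborhood of it on which the residual trace is $\bar\tau$, and consider $(\tr,\delta):\Omega\to\Xfrak_{\bar\tau}\times\Tcal^d$. For $i\geq 2$, the locus where $\Fil_i\to\gr_i$ splits is the preimage, under a smooth map, of the zero section of a vector bundle of rank $i-1>0$. So the non-split points are Zariski-dense in $\Omega$. They are mapped into the image of $\pi_{\bar\tau}$. Hence all of $\Omega$ is mapped into $X(\bar\tau)$.
\end{proof}

\subsection{Two counterexamples}

This subsection is not used in Section \ref{globalsection}.

\begin{proof}[Proof of Theorem \ref{local}{\rm (iii)}]
Lift the summands of $\bar\tau$ to characters of $\Gcal_p$, and let $\Rcal_L(\delta_i)$ be their $(\phi,\Gamma)$-modules. After unramified twists with trivial reduction, we may assume that the units $\delta_i(p)$ are pairwise distinct. Then no $\delta_i(p)/\delta_j(p)$ with $i\neq j$ lies in $p^\Z$, so $\delta$ is regular. Every successive extension of the $\Rcal(\delta_i)$ is \'etale, and the trace of the corresponding representation is the sum of the chosen lifts. So the whole fiber of $\Sns_d$ over $\delta$ has its points in $\Sns(\bar\tau)$, and $\pi_{\bar\tau}$ sends them to a single point. This fiber has dimension $(d-1)(d-2)/2>0$.
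\end{proof}

\begin{proof}[Proof of Theorem \ref{local}{\rm (ii)}]
We construct two families over a disc which agree away from the center, and of which only one is \'etale at the center. They are related by an elementary modification, as in Langton's argument \cite{Langton}.

\emph{Step 1: a module which is not \'etale.} Let $\mu$ be the character which is trivial on $\Z_p^\times$ and has $\mu(p)=p$. The open unit disc is quasi-Stein, so there is $u\in\Rcal_L$ with $u(\zeta-1)=p^{3n}$ whenever $\zeta$ has order $p^n$. Modulo $t$, the function $u$ is a $\Gamma$-invariant unit with $p^3\phi(u)=u$. Hence
\[D_0=\{(f,g)\in\Rcal_L(\mu)\oplus\Rcal_L(\mu^{-2})\mid f\equiv ug\bmod t\}\]
is a $(\phi,\Gamma)$-module. The second projection makes it an extension of $\Rcal_L(\mu^{-2})$ by $t\Rcal_L(\mu)=\Rcal_L(x\mu)$. By (C1) a section would have to send $1$ to $(0,1)$, which is not in $D_0$. So the extension is non-split, and $D_0$ is the point of $\Sns_2$ with the regular parameter $(x\mu,\mu^{-2})$. The first projection $\pr:D_0\to\Rcal_L(\mu)$ is surjective with kernel $\Rcal_L(x\mu^{-2})$. Since $(x\mu^{-2})(p)=p^{-1}$, the module $D_0$ is not \'etale.

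\emph{Step 2: the modification.} Let $\Sp A$ be a small closed disc around $s=0$. Let $\epsilon:\Q_p^\times\to A^\times$ be trivial on $p$ and on the roots of unity, with $\epsilon(a)=a^s$ for $a\in1+p\Z_p$. Let $\Dcal$ be the pullback of the universal family along
\[\delta=(x\mu\epsilon,\mu^{-2}):\Sp A\longrightarrow\Tcal_2^{\rm reg}=\Sns_2.\]
It is free and $\Dcal/s\Dcal=D_0$. Put
\[\Ecal=\ker\big(\Dcal\longrightarrow D_0\xrightarrow{\ \pr\ }\Rcal_L(\mu)\big).\]
After a change of basis in $\GL_2(\Rcal_L)$, the module $\Dcal$ has a basis $g_1,g_2$ such that $g_2$ reduces to a generator of $\ker(\pr)$. Then $sg_1,g_2$ is a basis of $\Ecal$, and $\phi$ has the same determinant in the two bases. So $\Ecal$ is a $(\phi,\Gamma)$-module. It agrees with $\Dcal$ where $s\neq0$. The inclusions $s\Ecal\subset s\Dcal\subset\Ecal$ give an exact sequence
\[0\longrightarrow\Rcal_L(\mu)\longrightarrow\Ecal_0\longrightarrow\Rcal_L(x\mu^{-2})\longrightarrow0.\]

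\emph{Step 3: the new central fiber.} We claim that $\Rcal(\mu)$ is the only saturated submodule of rank one of $\Ecal_0$, over any finite extension of $L$. Otherwise the sequence splits after inverting $t$, by (C2), and $\Ecal_0[1/t]$ has a $\Gamma$-invariant basis.

Choose $\zeta$ of order $p^n$ with $n$ large, extend scalars to a field $k$ containing $\zeta$, and complete at the point $s=0$, $T=\zeta-1$. The completed local ring is $k[[s,t]]$. The element $\gamma\in\Gamma$ given by $a=1+p^n$ acts on it $k[[s]]$-linearly, with $\gamma(t)=at$. The invariant basis identifies the completion of $\Ecal_0$, with $t$ inverted, with $k((t))^2$. On this space $\ker(\gamma-a)^2=\ker(\gamma-a)$.

On the other hand, the completion of $\Dcal$ has a basis $e_1,e_2$, adapted to the triangulation, with $\gamma e_1=a^{1+s}e_1$ and $\gamma e_2-e_2\in k[[s,t]]e_1$. The elements $a^{j+1+s}-1$ with $j\geq0$ are units of $k[[s]]$, so we can adjust $e_2$ to make it invariant. Then $\pr(e_2)$ is a constant, which is non-zero because $\pr$ is surjective. After scaling, $\pr(e_1)=t$ and $\pr(e_2)=1$. So the completion of $\Ecal$ has the basis $f_1=se_2$, $f_2=e_1-te_2$, and
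\[\gamma f_1=f_1,\qquad\gamma f_2=a^{1+s}f_2+a\,\frac{a^s-1}{s}\,tf_1.\]
Modulo $s$ we find $(\gamma-a)f_2=a\log(a)\,tf_1\neq0$ and $(\gamma-a)^2f_2=0$. This contradiction proves the claim.

\emph{Step 4: conclusion.} The determinant $\Rcal_L(x\mu^{-1})$ of $\Ecal_0$ is \'etale and $\val\mu(p)>0$. By Step 3, $\Ecal_0$ is \'etale and corresponds to an absolutely irreducible representation. Shrinking the disc, we may assume that $\Ecal=\Drig(V)$, where $V$ has absolutely irreducible fibers and constant residual trace $\bar\tau$. The morphism
\[(\tr V,\delta):\Sp A\longrightarrow\Xfrak_{\bar\tau}^{\rm irr}\times\Tcal_2^{\rm reg}\]
sends every point $s\neq0$ into the image of $\pi_{\bar\tau}$. It does not send $s=0$ there, because the only point of $\Sns_2$ with that parameter is $D_0$. So the image of $\pi_{\bar\tau}$ is not Zariski-closed over the irreducible locus, and $\pi_{\bar\tau}$ is not finite there.
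\end{proof}

\begin{rem}
The examples locate two errors in the proof of \cite[Theorem 3.1]{He}. The fibers of $\Dcal$ and $\Ecal$ are isomorphic exactly on the punctured disc, which is not quasi-compact. This contradicts \cite[Lemma 3.7]{He}. The proof of \cite[Proposition 3.9]{He} recovers a representation from its trace, which is not possible in the example with $d\geq3$.
\end{rem}

\section{The global construction}\label{globalsection}

Let $Y$ be an eigenvariety as in \cite[\S4.2]{He} and \cite[\S7.5]{BC}, attached to a definite unitary group of rank $d$ which is split at $p$. As there, the existence of the Galois representations attached to classical points is part of the setting. We take $L$ so large that $Y$ is defined over it.

Write $\Tcal=\Wcal\times\Gm$, where $\Wcal$ is the character space of $\Z_p^\times$. The Hecke algebra is $\Hcal=\Hcal_{\rm ur}\otimes\Z[h_1^{\pm1},\dots,h_d^{\pm1}]$. The first factor is the spherical Hecke algebra at a set $S_0$ of split primes, and the second is the Atkin--Lehner ring at $p$. The space $Y$ is reduced and comes with a homomorphism $\lambda:\Hcal\to\Ocal(Y)$ and a weight map $\omega:Y\to\Wcal^d$. We use only the following properties. The first is part of the definition of an eigenvariety \cite[\S7.2]{BC}. For the others see \cite[\S7.5, in particular Proposition 7.5.13]{BC}.

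\begin{enumerate}
\item[(E1)] For a certain monomial $u_0$ in the $h_i$, the map $\nu=(\omega,\lambda(u_0)^{-1}):Y\to\Wcal^d\times\Gm$ is finite. For every affinoid open $W$ of the target, $\Ocal(\nu^{-1}W)$ is generated by $\lambda(\Hcal)$ over $\Ocal(W)$.
\item[(E2)] There is a continuous $d$-dimensional pseudo-character $\tau_Y:\Gcal_{E,S}\to\Ocal(Y)$. For $\ell\in S_0$, the images under $\lambda$ of the standard generators of the Hecke algebra at $\ell$ are, up to constant factors, coefficients of the characteristic polynomial of a Frobenius element above $\ell$ or of its inverse.
\item[(E3)] There is a morphism $\delta:Y\to\Tcal^d$ which differs from $(\omega,\lambda(h_1),\dots,\lambda(h_d))$ by a normalizing automorphism of $\Tcal^d$, and there is a Zariski-dense set $Z\subset Y$, as follows. For $z\in Z$, the semisimple representation $\rho_z$ with trace $\tau_{Y,z}$ is crystalline on $\Gcal_p$, with Hodge--Tate weights $\kappa_1<\dots<\kappa_d$ and distinct Frobenius eigenvalues $p^{\kappa_i}\delta_{i,z}(p)$, and $\delta_{i,z}=x^{-\kappa_i}$ on $\Z_p^\times$. For every $C$, the set $Z_C\subset Z$ where all $\kappa_{i+1}-\kappa_i>C$ is Zariski-dense in arbitrarily small affinoid neighborhoods of each point of $Z$.
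\end{enumerate}
Here the cyclotomic character has Hodge--Tate weight $-1$. We obtain a morphism
\[j=(\tau_Y,\delta):Y(\bar\tau)\longrightarrow\Xfrak_{\bar\tau}\times\Tcal^d.\]

\subsection{The Hecke algebra and the closed embedding}

\begin{lem}\label{closed}
The morphism $j$ is a closed embedding.
\end{lem}

\begin{proof}
By (E2), Newton's identities and (E3), each element of $\lambda(\Hcal)$ is the pullback under $j$ of a global function. Moreover $\nu=\nu'\circ j$ on $Y(\bar\tau)$, for a separated morphism $\nu':\Xfrak_{\bar\tau}\times\Tcal^d\to\Wcal^d\times\Gm$. Let $W\subset\Wcal^d\times\Gm$ and $U\subset\nu'^{-1}(W)$ be affinoid opens. The graph of $j$ embeds $j^{-1}(U)$ as a closed subspace of $\nu^{-1}(W)\times_WU$. By (E1), $j^{-1}(U)$ is therefore finite over $U$, and its ring of functions is generated over $\Ocal(U)$ by $\lambda(\Hcal)$. These generators come from $\Ocal(U)$, so $\Ocal(U)\to\Ocal(j^{-1}U)$ is surjective.
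\end{proof}

\subsection{Comparison with the finite slope space}

\begin{lem}\label{dense}
Let $Z'$ be the set of $z\in Z$ such that $\delta_z$ is regular and $\Drig(\rho_z|_{\Gcal_p})$ has a triangulation with parameter $\delta_z$. Then $Z'$ is Zariski-dense in $Y$.
\end{lem}

\begin{proof}
Let $\Omega\subset Y$ be an affinoid open, and choose $C$ with $1+\sum_i|\val\delta_i(p)|\leq C$ on $\Omega$. By (E3) it suffices to show that every $z\in Z_C\cap\Omega$ lies in $Z'$.

The ordered eigenvalues $p^{\kappa_i}\delta_{i,z}(p)$ define a Frobenius-stable flag of $D_{\rm cris}(\rho_z|_{\Gcal_p})$. Let $(s_1,\dots,s_d)$ be the permutation of $(\kappa_1,\dots,\kappa_d)$ such that $s_1,\dots,s_i$ are the jumps of the Hodge filtration on the $i$-th step. By \cite[Proposition 2.4.1]{BC}, the flag corresponds to a triangulation with parameter $(\delta_{i,z}\,x^{\kappa_i-s_i})_i$. Weak admissibility gives
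\[s_1+\dots+s_i\leq\sum\nolimits_{l\leq i}\big(\kappa_l+\val\delta_{l,z}(p)\big)<\kappa_1+\dots+\kappa_i+C.\]
The gaps between the weights exceed $C$, so $\{s_1,\dots,s_i\}=\{\kappa_1,\dots,\kappa_i\}$ for all $i$. Hence the parameter is $\delta_z$.

Suppose that $\delta_{i,z}/\delta_{l,z}$ equals $x^m$ or $\chi x^m$, with $i\neq l$ and $m\in\Z$. Evaluation at $p$ gives $|m|\leq C-1$. Restriction to $\Z_p^\times$ gives $\kappa_l-\kappa_i\in\{m,m+1\}$, which contradicts $z\in Z_C$. So $\delta_z$ is regular.
\end{proof}

\begin{proof}[Proof of Theorem \ref{global}]
By Lemma \ref{split}, applied to $\rho_z|_{\Gcal_p}$, the morphism $j$ sends $Z'\cap Y(\bar\tau)$ into the closed subspace $X(\bar\tau)$. This set is Zariski-dense by Lemma \ref{dense}, and $Y(\bar\tau)$ is reduced. So $j$ factors through $X(\bar\tau)$. It is a closed embedding by Lemma \ref{closed}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{triang}]
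Since $\bar\tau$ is absolutely irreducible, the universal pseudo-character on $\Xfrak_{\bar\tau}$ is the trace of a representation \cite{Rouquier}. Its pullback to $Y(\bar\tau)$ is $V$, and $V_z\cong\rho_z$ for $z\in Z\cap Y(\bar\tau)$. By Lemma \ref{dense}, Corollary \ref{interpolation} applies to $\Drig(V|_{\Gcal_p})$, the parameter $\delta$ and the set $Z'\cap Y(\bar\tau)$. This proves (i), and gives a triangulation over a Zariski-open and Zariski-dense subset. Such a subset is dense in every irreducible component, which proves (ii).
\end{proof}

\begin{thebibliography}{BHS2}

\bibitem[BC]{BC} J. Bella\"iche, G. Chenevier, \emph{Families of Galois representations and Selmer groups}, Ast\'erisque 324 (2009).

\bibitem[BeC]{BeC} L. Berger, P. Colmez, \emph{Familles de repr\'esentations de de Rham et monodromie $p$-adique}, Ast\'erisque 319 (2008).

\bibitem[BHS1]{BHS1} C. Breuil, E. Hellmann, B. Schraen, \emph{Une interpr\'etation modulaire de la vari\'et\'e trianguline}, Math. Ann. 367 (2017).

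\bibitem[BHS2]{BHS2} C. Breuil, E. Hellmann, B. Schraen, \emph{A local model for the trianguline variety and applications}, Publ. Math. IH\'ES 130 (2019).

\bibitem[Ch1]{Ch} G. Chenevier, \emph{Sur la densit\'e des repr\'esentations cristallines de ${\rm Gal}(\bar\Q_p/\Q_p)$}, Math. Ann. 355 (2013).

\bibitem[Ch2]{Ch2} G. Chenevier, \emph{The $p$-adic analytic space of pseudocharacters of a profinite group and pseudorepresentations over arbitrary rings}, in: Automorphic forms and Galois representations, vol. 1, London Math. Soc. Lecture Note Ser. 414 (2014).

\bibitem[Co]{Colmez} P. Colmez, \emph{Repr\'esentations triangulines de dimension $2$}, Ast\'erisque 319 (2008).

\bibitem[CMQ]{CMQ} A. Conti, M. Moakher, J. Quast, \emph{The trianguline variety for reductive groups}, arXiv:2607.02215.

\bibitem[EGH]{EGH} M. Emerton, T. Gee, E. Hellmann, \emph{An introduction to the categorical $p$-adic Langlands program}, arXiv:2210.01404.

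\bibitem[He1]{He} E. Hellmann, \emph{Families of trianguline representations and finite slope spaces}, arXiv:1202.4408.

\bibitem[He2]{He2} E. Hellmann, \emph{Families of $p$-adic Galois representations and $(\phi,\Gamma)$-modules}, Comment. Math. Helv. 91 (2016), 721--749; arXiv:1202.3413.

\bibitem[HS]{HS} E. Hellmann, B. Schraen, \emph{Density of potentially crystalline representations of fixed weight}, Compos. Math. 152 (2016); arXiv:1311.3249.

\bibitem[Ke]{Ked} K. Kedlaya, \emph{Slope filtrations for relative Frobenius}, Ast\'erisque 319 (2008).

\bibitem[KL1]{KL1} K. Kedlaya, R. Liu, \emph{On families of $\phi,\Gamma$-modules}, Algebra Number Theory 4 (2010).

\bibitem[KL2]{KL2} K. Kedlaya, R. Liu, \emph{Finiteness of cohomology of local systems on rigid analytic spaces}, arXiv:1611.06930.

\bibitem[KPX]{KPX} K. Kedlaya, J. Pottharst, L. Xiao, \emph{Cohomology of arithmetic families of $(\phi,\Gamma)$-modules}, J. Amer. Math. Soc. 27 (2014).

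\bibitem[Ki]{Kisin} M. Kisin, \emph{Overconvergent modular forms and the Fontaine--Mazur conjecture}, Invent. Math. 153 (2003).

\bibitem[La]{Langton} S. Langton, \emph{Valuative criteria for families of vector bundles on algebraic varieties}, Ann. of Math. 101 (1975).

\bibitem[Li]{Liu} R. Liu, \emph{Triangulation of refined families}, Comment. Math. Helv. 90 (2015), 831--904.

\bibitem[Mi]{Mikami} Y. Mikami, \emph{Geometric properties of the analytic Emerton--Gee stack}, arXiv:2610.38115.

\bibitem[Ro]{Rouquier} R. Rouquier, \emph{Caract\'erisation des caract\`eres et pseudo-caract\`eres}, J. Algebra 180 (1996).

\end{thebibliography}

\end{document}
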